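\documentclass[11pt, reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bbH}{\mathbb H}
\newcommand{\Var}{\operatorname{Var}}

\title{\bf A short proof of double-exponential susceptibility growth in hierarchical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Join each pair of points $x,y$ of the $d$-dimensional hierarchical lattice independently with probability $1-\exp(-\beta\|x-y\|^{-d-\alpha})$. Easo, Hutchcroft, and Kurrek showed that, as $\beta\to\infty$, the mean size of the cluster of the origin is $e^{e^{\Theta(\beta)}}$ when $\alpha=d$ and $\beta^{d/(\alpha-d)-o(1)}$ when $\alpha>d$. We give a short, elementary, and self-contained proof of their theorem. Both lower bounds come from a single one-step inequality for $\E[(1-X_n)^2]$, where $X_n$ is the density of the largest cluster at scale $n$. The argument also removes the $o(1)$, determining the susceptibility up to constant factors when $\alpha>d$.
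\end{abstract}

\section{Introduction}

In a \emph{hierarchical model}, space is organised into nested blocks, and two points interact with a strength determined by the smallest block containing them both. Such models go back to Dyson \cite{Dyson}, and their appeal is that one can hope to understand them by following a few numbers from each scale to the next. The purpose of this paper is to show that, for hierarchical percolation at and below its lower-critical dimension, one number per scale is enough to capture the growth of clusters at low temperature.

We begin with the definitions. Fix integers $d\geq 1$ and $L\geq 2$. The \textbf{hierarchical lattice} is the group $\bbH^d_L=\bigoplus_{i\geq 1}(\mathbb Z/L\mathbb Z)^d$, in which distinct points $x$ and $y$ lie at distance $\|x-y\|=L^{\max\{i\,:\,x_i\neq y_i\}}$. For $\alpha,\beta>0$, \textbf{long-range percolation} on $\bbH^d_L$ declares each edge $xy$ between distinct points to be open with probability $1-\exp(-\beta\|x-y\|^{-d-\alpha})$, independently of the other edges. The components of the graph of open edges are its \emph{clusters}, and the \textbf{susceptibility} $\chi(\beta)$ is the expected number of points in the cluster of the origin.

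Infinite clusters appear for large $\beta$ when $\alpha<d$, and never appear when $\alpha\geq d$ \cite{KMT,DG13}. In the latter regime one can ask how quickly $\chi(\beta)$ grows. For $\alpha=d$, Georgakopoulos and Haslegrave \cite{GH} placed it between an exponential and a double exponential of $\beta$. Easo, Hutchcroft, and Kurrek \cite[Theorem 1.1]{EHK} proved that the double exponential is correct, and also found the growth exponent for $\alpha>d$. We reprove their theorem in the following slightly stronger form.

\begin{thm}\label{thm:main}
For all integers $d\geq 1$ and $L\geq 2$ and every $\alpha\geq d$, the susceptibility of long-range percolation on $\bbH^d_L$ satisfies
\[
\chi(\beta)=
\begin{cases}
e^{e^{\Theta(\beta)}} & \text{if $\alpha=d$,}\\
\Theta\bigl(\beta^{\frac{d}{\alpha-d}}\bigr) & \text{if $\alpha>d$}
\end{cases}
\]
as $\beta\to\infty$, with implicit constants depending only on $d$, $L$, and $\alpha$.
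\end{thm}

For $\alpha>d$, the lower bound of \cite{EHK} is $\beta^{d/(\alpha-d)}e^{-O(\sqrt{\log\beta})}$. The other three bounds are of the same strength as in that paper.

\medskip

\noindent\textbf{Consequences for other models.}
As pointed out in \cite{EHK}, estimates of this kind pass to the random-cluster model with $q\geq 1$, which lies stochastically between percolation at $\beta/q$ and percolation at $\beta$, and from there to the Ising and Potts models. The susceptibilities of these models are therefore also of order $\beta^{d/(\alpha-d)}$ when $\alpha>d$.

\medskip

\noindent\textbf{About the proof.}
The main difficulty lies in the lower bounds. In \cite{EHK} they are proved by two different inductions, each of which renormalises to a mixed site-bond model. The one for $\alpha=d$ doubles the scale and increases $\beta$ at every step, and needs a separate base case at a scale depending on $\beta$. More recently, B\"aumler and Hutchcroft \cite[Section 2]{BH} constructed dense clusters without sprinkling, for kernels of order $\|x-y\|^{-2d}\log\log\|x-y\|$. They use a recursion for the probability that a block is bad, along a sparse sequence of scales and with a decreasing sequence of density thresholds.

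Our induction starts from a single vertex, moves up one scale at a time, and never changes the model. It follows the quantity $\E[(1-X_n)^2]$, where $X_n$ is the density of the largest cluster in a block of scale $n$. Going up a scale replaces $X_n$ by at least an average of independent copies of itself, less the mass of those clusters that fail to attach. Dense clusters fail with probability exponentially small in the coupling at that scale. Sparse clusters may well fail, but \emph{they contribute more to the variance, at least half of which averaging removes, than they can cost}. This cancellation is the new ingredient. The rest of the paper is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:basic} proves one criterion for lower bounds and one for upper bounds. The first uses the cancellation just described. Merging the largest clusters of sub-blocks and following their density is a familiar strategy \cite{KMT,DG13,DG18}, and we claim no novelty for doing so through moments: compare \cite{DG18} and Dyson's recursion for the mean square block spin \cite{Dyson}. The second criterion is a standard finite-size estimate in the style of Hammersley \cite{Ham} and Duminil-Copin and Tassion \cite{DCT}, used on this lattice in \cite{Hut,EHK}.
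\item Section~\ref{sec:above} treats $\alpha>d$, where it only remains to choose a scale in each criterion.
\item Section~\ref{sec:equal} treats $\alpha=d$. The lower bound is again immediate. The upper bound follows the outline of \cite[Section 4.2]{EHK}, but uses an escape estimate from \cite{GH}, which we prove by symmetry rather than by exploration.
\end{itemize}
No result from these papers is assumed. In particular, we need neither sharpness of the phase transition nor any correlation inequality.

\section{The basic inequalities}\label{sec:basic}

Throughout the paper we assume that $\alpha\geq d$, put $N=L^d\geq 2$, and leave the dependence of $\P$ and $\E$ on $\beta$ implicit.

\medskip

\noindent\textbf{Blocks and their clusters.}
Let $\Lambda_n=\{x: x_i=0\text{ for all }i>n\}$. This is a subgroup with $N^n$ elements, and its cosets are called \textbf{$n$-blocks}. The block $\Lambda_{n+1}$ is the disjoint union of $N$ $n$-blocks, its \textbf{children}, and points in different children are at distance $L^{n+1}$. The law of the model is invariant under translations.

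A \emph{cluster in} a set $S$ is a component of the graph on $S$ formed by the open edges with both ends in $S$. Let $K_n$ be the cluster of the origin in $\Lambda_n$ and let $\chi_n=\E|K_n|$. Then $\chi_n\leq N^n$, and $\chi_n\uparrow\chi(\beta)$ by monotone convergence.

\medskip

\noindent\textbf{Averaging over children.}
The total weight of the edges between two children of $\Lambda_{k+1}$ is
\[
b_k:=\beta L^{-(d+\alpha)(k+1)}N^{2k}=\beta L^{-d-\alpha}L^{-(\alpha-d)k}.
\]
Both of our lower bounds are instances of the following statement.

\begin{prop}[Lower criterion]\label{prop:lower}
If $n\geq 0$ and $\sum_{k=0}^{n-1}e^{-b_k/400}\leq \frac18$, then $\chi(\beta)\geq \frac14N^n$.
\end{prop}

To prove it, let $X_k\in[0,1]$ be the size of the largest cluster in $\Lambda_k$ divided by $N^k$, and set
\[
a_k:=\E\bigl[(1-X_k)^2\bigr]=(1-\E X_k)^2+\Var X_k .
\]
Note that $a_0=0$, and that $a_k\leq \frac14$ implies $\E X_k\geq\frac12$.

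\begin{lem}[One-step estimate]\label{lem:step}
If $a_k\leq \frac14$, then $a_{k+1}\leq a_k+2e^{-b_k/400}$.
\end{lem}

We first deduce the proposition and then prove the lemma.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By Lemma~\ref{lem:step} and induction, $a_m\leq 2\sum_{k<m}e^{-b_k/400}\leq\frac14$ for every $m\leq n$. Hence $\E X_n\geq \frac12$. By translation invariance, the cluster in $\Lambda_n$ of each point of $\Lambda_n$ has mean size $\chi_n$. Averaging over these points gives
\[
\chi(\beta)\geq\chi_n=N^{-n}\,\E\sum_{C}|C|^2\geq N^n\,\E[X_n^2]\geq \tfrac14N^n,
\]
where the sum runs over the clusters in $\Lambda_n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Reveal the edges inside each child of $\Lambda_{k+1}$. Breaking ties by a fixed rule, let $C_i$ be a largest cluster in the $i$th child and let $C_*$ be a largest one among $C_1,\dots,C_N$. The densities $Y_i=|C_i|/N^k$ are independent copies of $X_k$. Call $C_i$ \emph{lost} if $C_i\neq C_*$ and no open edge joins $C_i$ to $C_*$. Edges between children have not been revealed, so the conditional probability that $C_i$ is lost is at most
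\[
\exp\bigl(-\beta L^{-(d+\alpha)(k+1)}|C_i||C_*|\bigr)\leq e^{-b_kY_i^2}.
\]
The clusters that are not lost all belong to one cluster in $\Lambda_{k+1}$. Thus $X_{k+1}\geq \bar Y-R\geq 0$, where
\[
\bar Y=\frac1N\sum_{i=1}^NY_i,\qquad R=\frac1N\sum_{i=1}^NY_i\mathbf 1(C_i\text{ is lost}),\qquad\text{and}\qquad \E R\leq\E\bigl[X_ke^{-b_kX_k^2}\bigr].
\]
The function $(1-x)^2$ is decreasing and $2$-Lipschitz on $[0,1]$, so $(1-X_{k+1})^2\leq(1-\bar Y)^2+2R$. Writing $\mu=\E X_k\geq\frac12$, we have by independence that
\[
\E\bigl[(1-\bar Y)^2\bigr]=(1-\mu)^2+\tfrac1N\Var X_k\leq a_k-\tfrac12\Var X_k,
\]
and therefore
\begin{equation}\label{eq:key}
a_{k+1}-a_k\leq\E\Bigl[2X_ke^{-b_kX_k^2}-\tfrac12(X_k-\mu)^2\Bigr].
\end{equation}
If $X_k\leq\frac1{20}$, the expression in brackets is at most $\frac1{10}-\frac12\bigl(\frac9{20}\bigr)^2=-\frac1{800}<0$. If $X_k>\frac1{20}$, it is at most $2e^{-b_k/400}$.
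\end{proof}

\begin{remark}
The square in the definition of $a_k$ is what produces the negative term in \eqref{eq:key}. Without that term, the same pointwise bound would give an error of order $\sup_{x\geq 0} xe^{-b_kx^2}\asymp b_k^{-1/2}$ at each step, rather than an exponentially small one.
\end{remark}

\noindent\textbf{Summing over long edges.}
There are $(1-L^{-d})L^{dk}$ points at distance $L^k$ from a given point when $k\geq1$. Since $\alpha\geq d$, it follows that every $x\in\Lambda_n$ satisfies
\begin{equation}\label{eq:tail}
\sum_{y\notin\Lambda_n}\|x-y\|^{-d-\alpha}=(1-L^{-d})\sum_{k>n}L^{-\alpha k}\leq L^{-\alpha n}.
\end{equation}

\begin{prop}[Upper criterion]\label{prop:upper}
If $n\geq 0$ and $\beta\chi_n\leq\frac12L^{\alpha n}$, then $\chi(\beta)\leq 2N^n$.
\end{prop}

\begin{proof}
Let $m>n$, and suppose that $K_n=A$ and $z\in K_m\setminus A$. An open path from $0$ to $z$ in $\Lambda_m$ leaves $A$ for the last time along an edge $xy$ with $x\in A$. Here $y\notin\Lambda_n$, since otherwise $y$ would belong to $A$. For fixed such $A,x,y,z$, consider the events
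\[
\{K_n=A\},\qquad\{xy\text{ is open}\},\qquad\{y\text{ is connected to }z\text{ in }\Lambda_m\setminus A\}.
\]
They are determined respectively by the edges inside $\Lambda_n$ that meet $A$, by the edge $xy$, and by the edges that do not meet $A$, so they are independent. The probability of the second is at most $\beta\|x-y\|^{-d-\alpha}$, and the probability of the third, summed over $z$, is at most $\chi_m$. Hence by \eqref{eq:tail},
\[
\chi_m-\chi_n\leq\sum_A\P(K_n=A)\sum_{x\in A}\sum_{y\notin\Lambda_n}\beta\|x-y\|^{-d-\alpha}\chi_m\leq\beta L^{-\alpha n}\chi_n\chi_m\leq\tfrac12\chi_m.
\]
As $\chi_m$ is finite, this gives $\chi_m\leq2\chi_n\leq 2N^n$. Now let $m\to\infty$.
\end{proof}

\section{The case $\alpha>d$}\label{sec:above}

When $\alpha>d$ the weights $b_k$ decay geometrically, and both criteria apply within a bounded number of steps of the scale at which $b_k$ is of order one.

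\begin{prop}\label{prop:above}
If $\alpha>d$, then $\chi(\beta)=\Theta\bigl(\beta^{d/(\alpha-d)}\bigr)$ as $\beta\to\infty$.
\end{prop}

\begin{proof}
Put $r=L^{\alpha-d}>1$. Since $e^{-t}\leq1/t$ for $t>0$,
\[
\sum_{k=0}^{n-1}e^{-b_k/400}\leq\frac{400L^{d+\alpha}}{\beta}\sum_{k=0}^{n-1}r^k\leq\frac{400L^{d+\alpha}}{r-1}\cdot\frac{r^n}{\beta}.
\]
Let $c=(r-1)/(3200L^{d+\alpha})$ and suppose that $\beta\geq 1/c$. Proposition~\ref{prop:lower} then applies to the largest $n$ with $r^n\leq c\beta$. Since $\chi_n\leq L^{dn}$, Proposition~\ref{prop:upper} applies to the smallest $n$ with $r^n\geq2\beta$. For both choices $r^n=\Theta(\beta)$, and so $N^n=(r^n)^{d/(\alpha-d)}=\Theta(\beta^{d/(\alpha-d)})$.
\end{proof}

\section{The case $\alpha=d$}\label{sec:equal}

\subsection{Lower bounds}

When $\alpha=d$ every step of the induction has the same exponentially small cost, so that we can afford exponentially many steps.

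\begin{prop}\label{prop:equal_lower}
If $\alpha=d$, then $\chi(\beta)\geq\frac14N^{\lfloor\frac18\exp(\beta/(400N^2))\rfloor}$ for every $\beta>0$.
\end{prop}

\begin{proof}
We have $b_k=\beta/N^2$ for all $k$, so Proposition~\ref{prop:lower} applies with $n=\lfloor\frac18e^{\beta/(400N^2)}\rfloor$.
\end{proof}

\subsection{Upper bounds}

\begin{prop}\label{prop:equal_upper}
If $\alpha=d$, then $\chi(\beta)\leq2N^{2\lceil\exp(2\beta)\rceil}$ for all sufficiently large $\beta$.
\end{prop}

To apply the upper criterion we must improve the trivial bound $\chi_n\leq N^n$ by a factor of $2\beta$. We do this with the following estimate, a version of which appears in \cite[Section 3]{GH}. We write $S\leftrightarrow T$ if an open path joins a point of $S$ to a point of $T$.

\begin{lem}[Escape estimate]\label{lem:escape}
If $\alpha=d$ and $\rho=1-e^{-\beta}/N$, then $\P(0\leftrightarrow\Lambda_n^c)\leq\rho^n$ for every $n\geq0$.
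\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:equal_upper}]
Let $n=\lceil e^{2\beta}\rceil$, so that $\rho^n\leq\exp(-e^\beta/N)\leq1/(4\beta)$ when $\beta$ is large. By Lemma~\ref{lem:escape} and the inequality $\rho\geq\frac12\geq\frac1N$,
\[
\chi_{2n}\leq N^n+N^{2n}\,\P(0\leftrightarrow\Lambda_n^c)\leq2\rho^nN^{2n}\leq\frac{N^{2n}}{2\beta}.
\]
Since $L^\alpha=N$, Proposition~\ref{prop:upper} applies at scale $2n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:escape}]
Let $p_j=\P(\Lambda_j\leftrightarrow\Lambda_n^c)$. Since $\Lambda_0=\{0\}$ and $p_n\leq 1$, it is enough to show that $p_j\leq\rho\,p_{j+1}$ for $0\leq j<n$.

For each child $B$ of $\Lambda_{j+1}$, let $\mathcal A_B$ be the event that some open path from $B$ to $\Lambda_n^c$ has only its first vertex in $\Lambda_{j+1}$. Starting a path at its last visit to $\Lambda_{j+1}$ shows that the union of these $N$ events is $\{\Lambda_{j+1}\leftrightarrow\Lambda_n^c\}$. They are equally likely, because translations by elements of $\Lambda_{j+1}$ preserve $\Lambda_{j+1}$ and $\Lambda_n$ and permute the children transitively. Hence $\P(\mathcal A_B)\geq p_{j+1}/N$ for each $B$.

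Fix a child $B\neq\Lambda_j$, and let $\mathcal I$ be the event that all edges between $\Lambda_j$ and its complement are closed. By \eqref{eq:tail}, $\P(\mathcal I)\geq\exp(-\beta N^jL^{-dj})=e^{-\beta}$. The event $\mathcal A_B$ involves no edge meeting $\Lambda_j$, so it is independent of $\mathcal I$. When both occur, $\Lambda_{j+1}$ is connected to $\Lambda_n^c$ but $\Lambda_j$ is not. Therefore
\[
p_{j+1}-p_j\geq\P(\mathcal A_B\cap\mathcal I)\geq\frac{e^{-\beta}}{N}\,p_{j+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\alpha>d$ the statement is Proposition~\ref{prop:above}. For $\alpha=d$, Propositions~\ref{prop:equal_lower} and~\ref{prop:equal_upper} give
\[
\frac{\beta}{400N^2}-O(1)\leq\log\log\chi(\beta)\leq2\beta+O(1)\qquad\text{as $\beta\to\infty$.}\qedhere
\]
\end{proof}

\end{document}
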